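\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,fullpage,hyperref}

\def\cH{\mathcal H}\def\cM{\mathcal M}\def\oM{\overline{\mathcal M}}
\def\cL{\mathcal L}\def\cO{\mathcal O}\def\cE{\mathcal E}\def\cF{\mathcal F}
\def\cW{\mathcal W}\def\cA{\mathcal A}\def\cU{\mathcal U}
\def\CC{\mathbb C}\def\ZZ{\mathbb Z}\def\RR{\mathbb R}\def\PP{\mathbb P}
\def\Rub{\mathbf{Rub}}\def\bv{\overline v}\def\vs{\varsigma}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Vol}{Vol}\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Spin volumes of strata of $k$-differentials\\ and the Gamma function}
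\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Masur--Veech volumes of the even and odd parts of every stratum of $k$-differentials of finite area that has a spin parity and no relative periods. The answer is a residue of a product of Gamma functions. The total volume and the even-minus-odd volume are the same residue, summed over half-integers in one case and over integers in the other. For a fixed number of singularities and large genus $g$, we deduce that the even part is the larger one, with relative difference asymptotic to $2^{-g}\cos(\pi/k)$. We also compute the virtual spin volumes of spaces of rubber differentials with arbitrary nonzero twists, and show that those with positive twists form a tau function of the $k$-reduced BKP hierarchy.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Setting and motivation}
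Counting problems on flat surfaces depend on the connected component of a stratum, so one wants the volume of each component. For abelian differentials these are known \cite{CMSZ}. Bud, Politopoulos and Velstra \cite{BPV} recently obtained the spin refinement of Sauvaget's formula for minimal strata \cite{Sau1} by intersection theory alone. Strata of $k$-differentials split by parity for every odd $k$. To our knowledge, no formula for the volumes of the two parts was available for any $k\geq3$. We give one for all strata without relative periods.

Fix $k\ge1$. A \emph{signature} of genus $g$ is a vector $\mu=(\mu_1,\dots,\mu_n)$ of nonzero integers with
\[
\mu_1+\dots+\mu_n=kN,\qquad N\coloneqq 2g-2+n>0 .
\]
We put $\alpha_i=\mu_i/k$. The projectivized stratum $\cH(\mu)\subset\cM_{g,n}$ is the locus where $\omega_{\log}^{k}\cong\cO(\sum\mu_ix_i)$. Its points carry a $k$-differential, not necessarily primitive, with orders $\mu_i-k$. We call $\mu$ \emph{non-integral} if all $\mu_i$ are positive and none is divisible by $k$. The flat surfaces then have finite area, cone angles $2\pi\alpha_i\notin2\pi\ZZ$, and no relative periods. This forces $k,n\geq2$.

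\subsection*{Spin parity}
We call $\mu$ \emph{odd} if $k$ and all $\mu_i$ are odd. In this case
\[
\theta=\omega^{(1-k)/2}\Big(\sum_i\tfrac{\mu_i-k}{2}\,x_i\Big)
\]
is a theta characteristic, and the parity of $h^0(\theta)$ splits $\cH(\mu)$ into an even part $\cH(\mu)^+$ and an odd part $\cH(\mu)^-$. This is the convention of \cite{CSS,HPS}.

\subsection*{Volumes and intersection theory}
For non-integral $\mu$, the area is a nondegenerate Hermitian form in period coordinates. We normalize the Masur--Veech measure by this form; see \cite{Ngu} for finiteness and for other normalizations. Let $\xi=c_1(\cO(1))$, where $\cO(-1)$ is spanned by the $k$-differential, and set
\[
v(\mu)=\int_{\overline\cH(\mu)}\xi^{N-1},\qquad
v^\pm(\mu)=\int_{\overline\cH(\mu)^+}\xi^{N-1}-\int_{\overline\cH(\mu)^-}\xi^{N-1}.
\]
The closures are taken in the projectivized bundle of $k$-differentials. By \cite{CMZ}, the curvature of the area metric computes these integrals on every component. So the set of surfaces of area at most one has volume $(\pi/k)^N|v(\mu)|/N!$, and
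\[
\frac{\Vol\cH(\mu)^+-\Vol\cH(\mu)^-}{\Vol\cH(\mu)}=\frac{v^\pm(\mu)}{v(\mu)}.
\]

Sauvaget \cite{Sau2} studied the unsigned numbers through a recursion involving $\psi$-integrals. M\"oller and Prado \cite{MP1} related them to integrals over the double ramification cycle, which are coefficients of Chiodo classes. For $k=2$ they obtained a KdV tau function and large genus asymptotics \cite{MP2}. These are the closest earlier results. None of them involves the parity.

\subsection*{Statement of the main result}
For $\nu\in\{0,\frac12\}$, with $B_m$ the Bernoulli polynomials, put
\[
\varpi_\nu(y)=\sum_{h\ge1}\frac{B_{2h}(\nu)}{2h}\,y^{2h},\qquad
u_\nu(\sigma)=\sigma\exp\Big(-\varpi_\nu\Big(\frac1{k\sigma}\Big)\Big).
\]
Let $I_\nu=(0,1]\cap\frac1k(\nu+\ZZ)$, a set of $k$ elements. Let $\mathfrak C_n$ be the set of permutations $\pi$ of $\{1,\dots,n\}$ with $\pi(1)=1$, and put $\pi(n+1)=1$. Given $c\in I_\nu$ and $\pi\in\mathfrak C_n$, let $c_p\in I_\nu$ be congruent to $c-\alpha_{\pi(1)}-\dots-\alpha_{\pi(p)}$ modulo $\ZZ$. Thus $c_0=c_n=c$. Define
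\begin{equation}\label{eq:T}
T_\nu(\mu)=-\sum_{c\in I_\nu}\ \sum_{\pi\in\mathfrak C_n}\Res\ \prod_{p=1}^n
\frac{u_\nu(\sigma_{\pi(p)})^{\alpha_{\pi(p)}}}{\sigma_{\pi(p)}-\sigma_{\pi(p+1)}}\cdot
\frac{\Gamma(\sigma_{\pi(p)}+c_p)}{\Gamma(\sigma_{\pi(p)}+c_{p-1})}.
\end{equation}
The Gamma quotients stand for their Stirling series, so that only integer powers of the variables occur. We expand in the domain $|\sigma_1|\gg\dots\gg|\sigma_n|\gg1$, and $\Res$ is the coefficient of $(\sigma_1\cdots\sigma_n)^{-1}$.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\mu$ be non-integral and odd. Then
\[
v^\pm(\mu)=\frac{k^{2N}}{2^{g}\,\mu_1\cdots\mu_n}\;T_0(\mu).
\]
For every non-integral $\mu$, odd or not,
\[
v(\mu)=\frac{k^{2N}}{\mu_1\cdots\mu_n}\;T_{1/2}(\mu).
\]
\end{theorem}

The first formula is our main result. The second is needed to separate the two parities and comes from the same proof.

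M\"obius inversion over the divisors of $\gcd(k,\mu_1,\dots,\mu_n)$ isolates the primitive differentials, and hyperelliptic components reduce to genus zero. Outside a list of low genus cases, primitive components are distinguished by hyperellipticity and parity \cite{AA}. Away from that list, Theorem~\ref{thm:main} therefore gives the volume of every connected component of every non-integral stratum. We do not treat strata with a cone angle in $2\pi\ZZ$, whose volume is not given by $v(\mu)$.

\subsection*{Large genus}
\begin{theorem}\label{thm:asymp}
Fix $k,n\ge2$. Uniformly over non-integral signatures of length $n$,
\[
v(\mu)=(-1)^{g-1+n}\,\frac{k^{2N}(N-1)!}{(2\pi)^{N+1}\sin(\pi/k)}\ \prod_{i=1}^n\frac{2\sin\pi\alpha_i}{\mu_i}\ \big(1+O(1/g)\big).
\]
If $\mu$ is also odd, then
\[
\frac{\Vol\cH(\mu)^+-\Vol\cH(\mu)^-}{\Vol\cH(\mu)}=2^{-g}\Big(\cos\frac\pi k+O(1/g)\Big).
\]
\end{theorem}

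For odd $k\geq3$ the even part is thus eventually the larger one. For minimal strata of abelian differentials it is the odd part, in agreement with $\cos\pi=-1$.

\subsection*{Virtual volumes and the BKP hierarchy}
For any signature, $\cH(\mu)$ lies in a proper space of rubber differentials with a virtual class of dimension $N-1$. Integrating $\xi^{N-1}$ over this class, without or with the sign of the parity, gives \emph{virtual volumes} $\bv(\mu)$ and $\bv^\pm(\mu)$. The unsigned ones are the completed volumes of \cite{MP1}. Theorem~\ref{thm:virtual} computes both, and it has the following consequence.

\begin{theorem}\label{thm:bkp}
Let $k$ be odd. The series
\[
\exp\Big(\sum_{\mu}\frac{2^{g-1}}{n!}\,\bv^\pm(\mu)\,t_{\mu_1}\cdots t_{\mu_n}\Big),
\]
where $\mu$ runs over odd signatures with positive entries, is a tau function of the $k$-reduced BKP hierarchy in the times $t_b/b$.
\end{theorem}

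For cubic differentials this is the Sawada--Kotera hierarchy.

\subsection*{Outline of the proof}
We compare $\xi$ with $\psi_1$, as in \cite{Sau2}, but on rubber spaces, where there are no residue conditions. Even twists cancel in the signed count. The coefficients of the resulting recursion are the $\psi$-integrals of Costantini, Sauvaget and Schmitt, who asked in \cite{CSS} for a natural operator on the infinite wedge behind their formula. We find that it is the translation $\sigma\mapsto\sigma+\alpha_1$, conjugated by $\sigma^\sigma e^{-\sigma}$. The recursion is therefore solved by the Gamma function. Finally, virtual and true volumes differ by contributions of minimal abelian strata. By the formulas of \cite{Sau1,BPV}, these amount to replacing $\sigma$ by $u_\nu(\sigma)$.

\subsection*{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec:rubber} introduces rubber spaces and their parity, and proves the recursion.
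\item Section~\ref{sec:solve} solves the recursion and proves Theorem~\ref{thm:bkp}.
\item Section~\ref{sec:boundary} compares virtual and true volumes.
\item Section~\ref{sec:closed} proves Theorem~\ref{thm:main} and gives examples.
\item Section~\ref{sec:large} proves Theorem~\ref{thm:asymp}.
\end{itemize}

We write $\vs(z)=2\sinh(z/2)$, $S(z)=\vs(z)/z$, and $(\alpha)_m=\alpha(\alpha-1)\cdots(\alpha-m+1)$. The unsigned and signed cases are treated together, with a superscript $\bullet$ and the following dictionary.
\[
\begin{array}{l|c|c|c|c|c}
&\bullet&\gamma&\nu&C(z)&\text{twists}\\\hline
\text{unsigned}&\emptyset&1&1/2&1/S(z)&\text{nonzero integers}\\
\text{signed ($k$ odd)}&\pm&2&0&\cosh(z/2)/S(z)&\text{odd integers}
\end{array}
\]
Volumes of vectors that are not signatures of a genus $g\ge0$ are zero.

\section{Volume\texorpdfstring{$^\pm$}{} recursion}\label{sec:rubber}

\subsection{Rubber differentials}
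We recall the construction of \cite{MW,BHPSS,CGHMS}; see also \cite{MP1}. Let $\Rub(\mu)$ be the stack of stable rubber log curves with a piecewise linear function $\beta$ of slopes $\mu$, vanishing on the top level, such that $\cL=\omega_{\log}^k(-\beta)$ has multidegree zero. It is smooth, and contains $\cM_{g,n}$ as the complement of a normal crossing divisor.

The locus $R(\mu)$ where $\cL$ is fibrewise trivial is proper. Pulling back the zero section of the Jacobian gives it a virtual class $[R(\mu)]$ of dimension $N-1$. A point of $R(\mu)$ consists of a level graph with twists $\kappa_e$, a twisted $k$-differential and a prong-matching, with no global residue condition. The line bundle $\cO(-1)$ is the direct image of $\cL$, and is spanned by the differential on the top level.

Suppose that $\mu$ is odd. After taking square roots of the boundary parameters, which does not change the underlying topological space, $\beta/2$ is defined on the twisted curve with $\ZZ/2$-structure at nodes and markings. Over $R(\mu)$ the line bundle $\omega_{\log}^{(1-k)/2}(\beta/2)$ is then a twisted spin structure extending $\theta$. Its parity is locally constant \cite{AJ}. Let $[R(\mu)]^\pm$ be the even part of the virtual class minus the odd part. Since doubling is \'etale on the Jacobian, the image of this class in $\oM_{g,n}$ is the spin double ramification cycle of \cite{HPS}. We define
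\[
\bv^\bullet(\mu)=\int_{[R(\mu)]^\bullet}\xi^{N-1}.
\]

\begin{theorem}[{\cite[Theorems 1.1 and 1.4]{CSS}, \cite{HPS}}]\label{thm:css}
We have
\[
\int_{[R(\mu)]^\bullet}\psi_1^{N-1}=\gamma^{-g}\,[z^{2g}]\ \exp\Big(\frac{\mu_1zS'(kz)}{S(kz)}\Big)\frac{C(z)\prod_{i>1}S(\mu_iz)}{S(kz)^{N+1}} .
\]
\end{theorem}

The signed formula is conditional in \cite{CSS}. It rests on the spin Pixton and star graph formulas, since proved in \cite{HPS}, and on the polynomiality of Pixton's weighting sums, for which see \cite{Spe}. (Writing an odd weight as $2w+1$ reduces the spin sums to ordinary ones.)

\subsection{Boundary components}
Let $\Sigma$ be a two-level graph without horizontal edges. Let $m(\Sigma)$ and $\ell(\Sigma)$ be the product and the least common multiple of its twists, and let $\mu_v$ be the signature at a vertex $v$. We denote by $D_\Sigma$ the normalized boundary divisor of $\Rub(\mu)$ with its graph identified with $\Sigma$. It has degree $|\Aut\Sigma|$ over its image.

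Let $P^\top$ be the projective bundle $\PP(\bigoplus_v\cO_v(-1))$ over $\prod_vR(\mu_v)$, where $v$ runs over the top vertices. It carries the pulled back virtual class. Define $P^\perp$ in the same way from the lower vertices. The Segre class of $\bigoplus_v\cO_v(-1)$ is $\prod_v(1-\xi_v)^{-1}$, so
\begin{equation}\label{eq:segre}
\int_{[P^\top]^\bullet}\xi^{\operatorname{vdim}P^\top}=\prod_{v\text{ top}}\bv^\bullet(\mu_v),
\end{equation}
and likewise for $P^\perp$. Cutting the edges gives a proper map $D_\Sigma\cap R(\mu)\to P^\top\times P^\perp$, under which $\xi$ is pulled back from $P^\top$.

\begin{lemma}\label{lem:split}
The class $\ell(\Sigma)\,D_\Sigma\cap[R(\mu)]^\bullet$ pushes forward to $m(\Sigma)\,[P^\top]^\bullet\times[P^\perp]^\bullet$. The only exception is the signed case with some even twist, where it pushes forward to zero.
\end{lemma}

\begin{proof}
Replace $\omega_{\log}^k$ by an arbitrary line bundle. Source and target then become stacks of the same pure dimension over the Picard stack of curves split along $\Sigma$, and the curves with smooth vertices are dense in both. The virtual classes are the Gysin pullbacks of their fundamental classes along the section $\omega^k_{\log}$, as in \cite{BHPSS}. Gysin pullback commutes with proper pushforward, so it suffices to compute the generic degree. Given the two levels, the smoothing direction at an edge $e$ is any $\kappa_e$-th root of the ratio of the leading coefficients. These choices are taken modulo the $\ell(\Sigma)$-th roots of unity acting on the level parameter. The degree is thus $m(\Sigma)/\ell(\Sigma)$, which proves the unsigned statement.

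If all twists are odd, the direct image of the spin structure on the coarse curve is the direct sum of its restrictions to the vertices. So parities add.

Suppose that $\kappa_e$ is even. Multiplying the smoothing parameter of $e$ by $\exp(2\pi i/\kappa_e)$ is an automorphism of $D_\Sigma$. It preserves $\cL$, and hence the virtual class, as well as the map to $P^\top\times P^\perp$. It changes the gluing of $\cO(\beta/2)$ at $e$ by a sign. On each irreducible component the sum of the twists is congruent to their number modulo $2$, so the number of even twists is even. Hence $e$ lies on a cycle of nodes at which the spin structure is locally free. Changing the sign at such a node reverses the parity \cite[\S2]{Har}, so the signed pushforward vanishes.
\end{proof}

\begin{proposition}[Volume$^\pm$ recursion]\label{prop:rec}
For $\mu_1>0$,
\[
\bv^\bullet(\mu)=\sum_{\Sigma}\frac{m(\Sigma)}{|\Aut\Sigma|}\int_{[R(\mu_{v_0})]^\bullet}(-\mu_1\psi_1)^{N_{v_0}-1}\ \prod_{v\text{ top}}\bv^\bullet(\mu_v).
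\]
The sum is over two-level graphs with a single lower vertex $v_0$, which carries the first leg, together with the graph consisting of $v_0$ alone. In the signed case all twists are odd.
\end{proposition}

\begin{proof}
Restricting $\cL$ to the first marking gives $\xi+\mu_1\psi_1=\sum\ell(\Sigma)D_\Sigma/|\Aut\Sigma|$, summed over the two-level graphs with the first leg on the lower level. Multiply by $\sum_{i+j=N-2}\xi^i(-\mu_1\psi_1)^j$ and apply Lemma~\ref{lem:split} and \eqref{eq:segre}. If there are several lower vertices, then $P^\perp$ has fibres of positive dimension on which $\psi_1$ is trivial, and the term vanishes.
\end{proof}

\section{Solving the recursion}\label{sec:solve}

\subsection{Fock space}
Let $V$ be the space of series $\sum_{j\ge j_0}r_je_j$ with real coefficients, where $j\in\nu+\ZZ$ and $e_j=x^{-j-k/2}$. Put $He_j=je_j$. Let $\mathfrak D$ be the algebra of operators $\sum_{m\le m_0}x^mp_m(H)$, with $p_m$ polynomials. It is topologically spanned by the coefficients of
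\[
E_m(z)=e^{zH/2}x^me^{zH/2},\qquad E_m(z)e_j=e^{z(j-m/2)}e_{j-m}.
\]
In the unsigned case let $\mathfrak g=\mathfrak D$. In the signed case let $\mathfrak g$ be the Lie algebra of skew elements for the anti-involution $x^*=-x$, $H^*=-H$. It is spanned by the $[z^p]E_m(z)$ with $p+m$ odd.

On power series in variables $t_b$, indexed by the positive twists, put $J_b=b\,\partial/\partial t_b$ and $J_{-b}=t_b/\gamma$. Define
\[
\cE_m(z)=\frac{C(z)}{\gamma z}\ [y^{-m}]\ {:}\exp\Big(\gamma\sum_{b}\frac{\vs(bz)}{b}J_b\,y^{-b}\Big){:}\,,
\]
where $b$ runs over all twists and derivatives are placed on the right. For an operator $A$, let $\langle A\rangle$ be the constant term of $A\cdot1$. Connected expectations are denoted $\langle\ \rangle^\circ$.

We use the boson--fermion correspondence, for charged fermions in the unsigned case and neutral fermions in the signed case \cite{JM,DJKM}. In the unsigned case $\cE_m$ is the operator of \cite{OP}. The correspondence gives the following two facts.

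First, the linear map $Y\mapsto\widehat Y$ on $\mathfrak g$ that sends $[z^p]E_m(z)$ to $[z^p]\cE_m(z)$ satisfies $\widehat{x^b}=J_b$ and
\begin{equation}\label{eq:cocycle}
[\widehat Y,\widehat Z]=\widehat{[Y,Z]}+\gamma^{-1}\Omega(Y,Z),\qquad
\Omega\big(E_m(z),E_{m'}(z')\big)=\delta_{m+m',0}\frac{\vs(m(z+z'))}{z+z'}.
\end{equation}

Second, let $V=V_-\oplus V_+$ be the splitting into $j<0$ and $j\geq0$, with projections $\Pi_-$ and $\Pi_+$. Put $\Pi_{il}=\Pi_+$ for $i<l$ and $\Pi_{il}=-\Pi_-$ for $i>l$. For $n\ge2$, Wick's theorem reads
\begin{equation}\label{eq:wick}
\gamma\,\langle\widehat Y_1\cdots\widehat Y_n\rangle^\circ=-\sum_{\pi\in\mathfrak C_n}\tr\big(\Pi_{\pi(n)\pi(1)}Y_{\pi(1)}\Pi_{\pi(1)\pi(2)}Y_{\pi(2)}\cdots\Pi_{\pi(n-1)\pi(n)}Y_{\pi(n)}\big).
\end{equation}
The operators under the trace have finite rank. In both cases the right side is the connected expectation for charged fermions on $V$. The factor $\gamma=2$ expresses that the square of a BKP tau function is a KP tau function.

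\subsection{The recursion as a translation}
Introduce variables $s_b$ for the negative twists $-b$, and set
\[
\tau=\exp\Big(\sum_{b>0}\frac{t_bs_b}{\gamma b}+\sum_\mu\frac{\gamma^{g-1}}{n!}\,\bv^\bullet(\mu)\prod_{\mu_i>0}t_{\mu_i}\prod_{\mu_i<0}s_{-\mu_i}\Big).
\]
For a positive twist $a$, put $\alpha=a/k$ and
\[
\cW_a=\sum_{\chi\ge0}(-a)^\chi\,[z^\chi]\ \exp\Big(\frac{azS'(kz)}{S(kz)}\Big)\frac{\cE_{a-k\chi}(z)}{S(kz)^{\chi+1}}.
\]

\begin{lemma}\label{lem:constraint}
We have $\cW_a\tau=\gamma^{-1}s_a\tau$.
\end{lemma}

\begin{proof}
Multiply Proposition~\ref{prop:rec} by $\gamma^{g-1}$. Since $g-1=\sum_v(g_v-1)+\#\{\text{edges}\}$, an edge of twist $\kappa$ acts on $\tau$ as $\gamma J_\kappa$. The quadratic term in $\log\tau$ makes the same operator produce the negative legs of $v_0$. A positive leg of $v_0$ of twist $b$, other than the first, acts as $\gamma J_{-b}$.

If $v_0$ has genus $h$ and $r$ half-edges besides the first leg, then $\chi=N_{v_0}$ satisfies $\chi+1=2h+r$. Use $zS(bz)=\vs(bz)/b$ in Theorem~\ref{thm:css}. The vertices with given $\chi\geq1$ then add up to $-1/a$ times the $\chi$-th term of $\cW_a$. The term $\chi=0$ of $\cW_a$ is $J_a$. So the recursion says
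\[
\frac{\partial\tau}{\partial t_a}-\frac{s_a}{\gamma a}\,\tau=-\frac1a(\cW_a-J_a)\tau.\qedhere
\]
\end{proof}

Let $W_a\in\mathfrak g$ be given by the formula for $\cW_a$ with $E$ in place of $\cE$. Then $\cW_a-\widehat W_a$ is a scalar coming from the pole $1/(\gamma z)$ of $\cE_0$. Put
\[
\sigma=x^k/k^2,\qquad f_c=\sigma^{c-1/2},\qquad \Phi(\sigma)=\sqrt{2\pi}\,\sigma^\sigma e^{-\sigma}.
\]
The vector $f_c$ is a multiple of $e_{-kc}$, so $V_-$ is spanned by the $f_c$ with $c>0$.

\begin{lemma}\label{lem:translation}
For $f\in V$ we have
\[
(W_af)(\sigma)=k^{2\alpha}\,\frac{\Phi(\sigma+\alpha)}{\Phi(\sigma)}\,f(\sigma+\alpha).
\]
\end{lemma}

\begin{proof}
Write the coefficient of $z^\chi$ as a residue and substitute $w=1-e^{-kz}$. We have $\vs(kz)=we^{kz/2}$ and $kzS'(kz)/S(kz)=kz/w-kz/2-1$. This gives
\begin{equation}\label{eq:subst}
[z^\chi]\exp\Big(\frac{azS'(kz)}{S(kz)}\Big)\frac{e^{z(j-(a-k\chi)/2)}}{S(kz)^{\chi+1}}
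=k^\chi[w^\chi]\,(1-w)^{-j/k-1/2}\,Q(w),
\end{equation}
where $Q(w)=e^{-\alpha}(1-w)^{\alpha-\alpha/w}$. Summing against $(-a)^\chi x^{a-k\chi}e_j$ sets $w=-\alpha/\sigma$. Then $(1-w)^{-j/k-1/2}e_j$ is the translate of $e_j$, and $x^aQ(w)=k^{2\alpha}\Phi(\sigma+\alpha)/\Phi(\sigma)$.
\end{proof}

\subsection{The Gamma operator}
Define $O\in\mathfrak D$ by Stirling's series:
\begin{equation}\label{eq:O}
Of_c=\frac{\Gamma(\sigma+c)}{\Phi(\sigma)}=f_c\exp\Big(\sum_{q\ge1}\phi_q(c)\,\sigma^{-q}\Big),\qquad
\phi_q(c)=\frac{(-1)^{q+1}B_{q+1}(c)}{q(q+1)}.
\end{equation}
Lemma~\ref{lem:translation} and the functional equation of $\Gamma$ give
\begin{equation}\label{eq:intertwine}
W_aO=Ox^a,\qquad x^kO=O(x^k+kH).
\end{equation}
In the signed case $W_k$, $x^k$ and $H$ are skew. By \eqref{eq:intertwine}, $O^*O$ commutes with $x^k$ and with $x^k+kH$, hence with $H$. As $O^*O-1$ involves only negative powers of $x$, it vanishes. So $\log O\in\mathfrak g$ in both cases.

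We put $\widehat O=\exp(\widehat{\log O})$. The exponent raises degrees in the $t_b$, so $\langle\widehat OA\rangle=\langle A\rangle$ for every $A$.

\begin{lemma}\label{lem:anomaly}
We have $\widehat O^{-1}\cW_a\widehat O=J_a$.
\end{lemma}

\begin{proof}
By \eqref{eq:cocycle} and \eqref{eq:intertwine}, the two sides differ by a scalar, namely $\langle\cW_a\widehat O\rangle$. For degree reasons it vanishes unless $\alpha$ is an integer. In that case $k^{-2\alpha}W_a$ and $\log O$ are expressions in $\sigma^{\pm1}$ and $H/k$ that do not depend on $k$. On such expressions $\Omega$ is $k$ times its value for $k=1$. The contribution of the pole of $\cE_0$ scales in the same way. So the scalar is $k^{2\alpha+1}/\gamma$ times its value for $k=\gamma=1$, and we may assume that we are in this case.

Now $V_-=\RR[\sigma]$. Write $O=GO'$, where $G$ is multiplication by
\[
G(\sigma)=\Gamma(\sigma+\tfrac12)/\Phi(\sigma)=\exp\sum_q\phi_q(\tfrac12)\,\sigma^{-q}.
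\]
The operator $O'$ preserves $V_-$, so $\widehat{O'}$ fixes the vacuum. Hence $\widehat O\cdot1=\exp\sum_q\phi_q(\frac12)t_q$, and
\[
\langle\cE_m(z)\widehat O\rangle=\frac{e^{-mz/2}}{\vs(z)}\,[\sigma^{-m}]\,\frac{G(\sigma e^{-z})}{G(\sigma)}.
\]
The substitution used in \eqref{eq:subst} now yields
\[
\langle\cW_a\widehat O\rangle=\sum_{\chi\ge0}(-a)^\chi[w^{\chi+1}\sigma^{\chi-a}]\ Q(w)\frac{G(\sigma(1-w))}{G(\sigma)}
=-\frac1a\,[\sigma^{-1}]\,\frac{\Gamma(\sigma+a+\frac12)}{\Gamma(\sigma+\frac12)}.
\]
This is zero, because the last quotient is a polynomial.
\end{proof}

For every twist $a$ put $\cA_a=\widehat O^{-1}J_a\widehat O$.

\begin{theorem}[Virtual volumes]\label{thm:virtual}
For every signature, odd in the signed case,
\[
\gamma^{g-1}\,|\mu_1\cdots\mu_n|\ \bv^\bullet(\mu)=\Big\langle\prod_{\mu_i>0}\cA_{\mu_i}\prod_{\mu_i<0}J_{\mu_i}\Big\rangle^{\!\circ}.
\]
\end{theorem}

\begin{proof}
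By Lemmas~\ref{lem:constraint} and~\ref{lem:anomaly}, $\widehat O^{-1}\tau$ is an eigenvector of each $J_a$ with $a>0$, with eigenvalue $s_a/\gamma$. Its value at $t=0$ is $1$, since every signature has a positive entry. Therefore
\[
\tau=\widehat O\,\exp\Big(\sum_{b>0}s_bJ_{-b}/b\Big)\cdot1.
\]
Differentiate $\log\tau$ at the origin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bkp}]
The series is $\widehat O\cdot1$. It lies in the orbit of the vacuum, so it is a BKP tau function \cite{DJKM}. For $\alpha$ a positive odd integer, $O^{-1}x^{k\alpha}O=(x^k+kH)^\alpha$ contains no negative power of $x$. So the vacuum is an eigenvector of $\cA_{k\alpha}$, and the logarithm of the series has constant derivative in $t_{k\alpha}$. This is the $k$-reduction.
\end{proof}

\subsection{Genus zero integrals}
We will need two families of genus zero numbers. The first is a special case of \cite[Theorem 4.1]{MP2}.

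\begin{lemma}\label{lem:genus0}
For signatures of genus zero with $\mu_i,b_j>0$,
\begin{align*}
\mu_1\,\bv(\mu_1,-b_0,\dots,-b_m)&=k^m(\alpha_1)_m,\\
\mu_1\mu_2\,\bv(\mu_1,\mu_2,-b_1,\dots,-b_m)&=k^m\sum_{I\subset\{1,\dots,m\}}(\alpha_1)_{|I|}(\alpha_2)_{m-|I|}\max\Big(0,\ \mu_1-\sum_{j\in I}(b_j+k)\Big).
\end{align*}
\end{lemma}

\begin{proof}
We claim that
\[
O^{-1}x^aO=\sum_{\chi\ge0}k^\chi(\alpha)_\chi\,[z^\chi]\,S(kz)^{\alpha-\chi}E_{a-k\chi}(z).
\]
For $\alpha$ a positive integer, this follows from \eqref{eq:intertwine} and the identity
\[
e^{z(H+x^k/k)}=e^{zH/2}\exp\big(zS(kz)x^k/k\big)e^{zH/2}.
\]
On both sides the coefficient of $x^{a-k\chi}$ is polynomial in $\alpha$, so the claim holds in general.

Take $\gamma=1$. The $\chi$-th term of $\cA_a$ is a normally ordered polynomial of degree at most $\chi+1$ in the $J_b$. Its top part is
\[
\frac{k^\chi(\alpha)_\chi}{(\chi+1)!}\ [y^{k\chi-a}]\ {:}\Big(\sum_bJ_by^{-b}\Big)^{\chi+1}{:}\,.
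\]
Apply Theorem~\ref{thm:virtual} and contract, using $[J_b,J_{-b}]=b$. In the first case $\chi=m$ and only the top part contributes. In the second case $\chi_1+\chi_2=m$, so a connected contraction uses both top parts and joins them exactly once. If $I$ indexes the negative legs contracted with $\cA_{\mu_1}$, the joining mode is $\mu_1-\sum_{j\in I}(b_j+k)$, and it must be positive.
\end{proof}

\section{Boundary term}\label{sec:boundary}

In this section $\mu$ is non-integral. For $h\ge1$, let $a_h^\bullet$ be the unsigned or signed integral of $\xi^{2h-1}$ over the minimal stratum of abelian differentials of genus $h$. Put
\[
\cF^\bullet(y)=1+\sum_{h\ge1}(2h-1)\,\gamma^ha_h^\bullet\,y^{2h}.
\]
The formulas of \cite{Sau1} and \cite[Main Theorem]{BPV} state that
\[
[y^{2h}]\,\cF^\bullet(y)=\frac1{1-2h}\,[y^{2h}]\,e^{(1-2h)\varpi_\nu(y)}.
\]
By Lagrange inversion this is equivalent to
\begin{equation}\label{eq:lagrange}
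\sigma=u_\nu(\sigma)\ \cF^\bullet\Big(\frac1{k\,u_\nu(\sigma)}\Big).
\end{equation}

\subsection{Sunflowers}
Call a half-edge \emph{integral} if its twist is divisible by $k$. The following graphs are the sunflower and special star graphs of \cite{MP1}.

\begin{definition}
A \emph{sunflower} is a two-level tree with the following properties.
\begin{enumerate}
\item Each top vertex is either a \emph{petal}, which has a single half-edge, of twist $k(2h-1)$ if its genus is $h$, or the \emph{sun}, which has no integral half-edge. There is at most one sun.
\item Each lower vertex has genus zero, is adjacent to a petal, and has exactly two non-integral half-edges, at least one of which is a leg.
\end{enumerate}
\end{definition}

If there is a sun, each lower vertex joins it to one leg. If there is none, then $n=2$ and a single lower vertex carries both legs.

Let $R_\Sigma\subset D_\Sigma\cap R(\mu)$ be the locus where all top vertices of $\Sigma$ are smooth curves on the top level, and each petal carries the $k$-th power of an abelian differential.

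\begin{lemma}\label{lem:support}
Let $Z\subset R(\mu)$ be closed and irreducible of dimension $N-1$, with $\int_Z\xi^{N-1}\neq0$. Then the generic point of $Z$ lies in $\cH(\mu)$, or in the image of $R_\Sigma$ for a sunflower $\Sigma$.
\end{lemma}

\begin{proof}
The class $\xi$ is pulled back from the compactified space of top level differentials of the generic point. So the cone of these differentials has dimension at least $N$. We bound this dimension. For a connected subcurve $X$, write $N_X=2g_X-2+n_X$; these numbers are additive.

Let $X$ be a connected component of the top level. The cone over its stratum has dimension $N_X$, except on components of $k$-th powers of abelian differentials, where it has dimension $N_X+1$. Horizontal nodes can be smoothed, so they lower the dimension \cite{BCGGM}. Let $r$ be the number of top components all of whose half-edges are integral. They have no legs, so each has an edge.

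Let $Y$ be a connected component of the part below the top level. Its twists add up to $kN_Y>0$, so it has a leg, and therefore at least two non-integral half-edges. Hence $N_Y$ is at least the number of its integral edges, and $\sum_YN_Y\ge r$.

The dimension of the cone is thus at most $N-\sum_YN_Y+r\le N$. Equality requires that the top components are smooth and that the $r$ integral ones are abelian petals. It also requires that all integral edges go to these petals, and that each $Y$ has genus zero and exactly two non-integral half-edges. Connectedness now gives a sunflower, or a smooth curve if there is no $Y$.
\end{proof}

The unsigned case of the next proposition is due to M\"oller and Prado \cite{MP1}. We give a local proof, because we need the multiplicity on each connected component of the top level.

\begin{proposition}\label{prop:sunflower}
We have
\[
\bv^\bullet(\mu)=v^\bullet(\mu)+\sum_{\Sigma}\frac{m(\Sigma)}{|\Aut\Sigma|}\ v^\bullet(\mu_{\rm sun})\prod_{\text{petals}}k^{2h-2}a_h^\bullet\prod_{v\text{ lower}}\bv(\mu_v),
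\]
where $\Sigma$ runs over sunflowers. The factor $v^\bullet(\mu_{\rm sun})$ is omitted if there is no sun.
\end{proposition}

\begin{proof}
On $\cH(\mu)$ the virtual class is the fundamental class \cite{Sch}. Fix a sunflower with $r$ petals, and a general fibre $F$ of $R_\Sigma$ over a component of its image in $P^\top$. The fibre is compact. We compute the virtual class in an analytic neighbourhood of $F$, in a chart where the petals are labelled. Write $D=D_\Sigma$ and $\ell=\ell(\Sigma)$.

\emph{Step 1: reduction to $r$ equations.}
Near $F$ the curves are of compact type. Choose a symplectic basis $(A_i,B_i)$ of homology on each top vertex. Then $\cL$ has a multivalued frame with multipliers $e^{k\delta}$, for a unique small class $\delta=(\delta_v)$ with vanishing $A$-periods. The space $R(\mu)$ is defined by the $g$ equations $\delta=0$.

On $D$, each $\delta_v$ depends only on the pointed curve at $v$, and $D$ is smooth over the moduli of these curves. The derivative of $\delta_v$ is surjective for the sun. For a petal $j$ with abelian differential $\omega_j$, its image is the annihilator of $\omega_j$ \cite{Sch}. So $g-r$ of the equations define a smooth space $U$, transverse to $D$, with $U\cap D=R_\Sigma$. On $U$ we may write $\delta_j=K_j\delta_j^0$, where $\delta_j^0$ is constant and $\int\delta_j^0\wedge\omega_j\ne0$. The remaining equations are $K_1=\dots=K_r=0$.

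\emph{Step 2: the equations are residues.}
Regard the frame as a multivalued $k$-differential, and let $\varphi$ be a $k$-th root of it on the petal $j$. The loop around the neck is the product of the commutators $[A_i,B_i]$ of this petal. Therefore
\[
\oint\varphi=\pm\sum_i\Big((e^{\delta(A_i)}-1)\int_{B_i}\varphi-(e^{\delta(B_i)}-1)\int_{A_i}\varphi\Big).
\]
Near $F$ this is $K_j$ times a unit. On the lower side of the neck, the $k$-differential is divisible by $t^\ell$, where $t$ is a local equation of $D$. Hence $K_j^k=t^\ell\rho_j$. Up to a unit, $\rho_j|_D$ is the $k$-residue of the lower level differential at the node $j$, viewed as a section of $\cO(1)$ on $P^\perp$.

\emph{Step 3: the residues have no common zero.}
Consider a point of $F$. Each lower vertex of $\Sigma$ has genus zero, and has either one leg, or two legs and only integral poles. So its degenerations have no horizontal node. Take an irreducible component on the highest of the lower levels. All its poles are nodes joined to the top level. It has at most two zeros and at most two non-integral points, and if there are two zeros then both are non-integral. In a suitable coordinate, a $k$-th root of its differential is a multiple of
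\[
z^{\lambda-1}\prod_{j=1}^m(z-z_j)^{-2h_j}\,dz,\qquad \lambda>0,\quad m\geq1,\quad \lambda\ne\textstyle\sum_j2h_j,
\]
where the $z_j$ are joined to petals. If all residues at the $z_j$ vanished, this form would have a primitive $z^\lambda p(z)\prod_j(z-z_j)^{1-2h_j}$, with $p$ a polynomial. The point at infinity is a pole or is non-integral, so the primitive has order $z^{\lambda-\sum2h_j}$ there. This gives $\deg p=-m<0$, a contradiction.

\emph{Step 4: the multiplicity.}
By Steps 2 and 3, the ideal $(K_1^k,\dots,K_r^k)$ on $U$ is the ideal of the divisor $\ell D$. In particular $R(\mu)$ coincides with $R_\Sigma$ near $F$, as a set. Replacing each equation by its $k$-th power multiplies the localized Euler class by $k^r$. The excess intersection formula gives
\[
k^r[R(\mu)]=\ell\,(-\ell D)^{r-1}\cap[R_\Sigma]
\]
near $F$. The sections $\rho_j$ identify $\cO(-\ell D)|_F$ with the pullback of $\cO(1)$ from $P^\perp$. As in Lemma~\ref{lem:split}, $F\to P^\perp$ has degree $m(\Sigma)/\ell$. By \eqref{eq:segre} for $P^\perp$, the virtual class pushes forward to
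\[
k^{-r}\,m(\Sigma)\prod_{v\text{ lower}}\bv(\mu_v)
\]
times the fundamental class of the image of $R_\Sigma$ in $P^\top$. This coefficient is the same on all components.

In the signed case all twists of the tree are odd and the rational components are even. So the parity on $R_\Sigma$ is the sum of the parities of the sun and the petals. Taking $k$-th powers multiplies $\xi$ by $k$ and preserves parity. The top level therefore contributes $v^\bullet(\mu_{\rm sun})\prod k^{2h-1}a_h^\bullet$. By Lemma~\ref{lem:support} there are no other contributions.
\end{proof}

\subsection{Summing over petals}
For twists $a$ and $b$ put
\[
c_{a,b}=[y^{(a-b)/k}]\ \cF^\bullet(ky)^{a/k}.
\]
This is zero unless $a-b\in2k\ZZ_{\ge0}$. Write $X(\mu)=\gamma^{g-1}\mu_1\cdots\mu_n\,v^\bullet(\mu)$, and define $\overline X(\mu)$ in the same way from $\bv^\bullet$.

\begin{corollary}\label{cor:sum}
We have
\[
\overline X(\mu)=\sum_{b_1,\dots,b_n>0}X(b)\prod_{i=1}^nc_{\mu_i,b_i}+\delta_{n,2}\sum_{b>0}\frac b\gamma\,c_{\mu_1,b}\,c_{\mu_2,-b}.
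\]
\end{corollary}

\begin{proof}
Consider a lower vertex that carries the leg $i$, is joined to the sun with twist $b$, and has ordered petals of genera $h_1,\dots,h_m$. Then $\mu_i-b=2k\sum h_j$. By Proposition~\ref{prop:sunflower} and Lemma~\ref{lem:genus0}, its weight, including its edges, its petals and the factor $1/m!$, is
\[
\frac b{\mu_i}\binom{\alpha_i}{m}\prod_{j=1}^m(2h_j-1)\,\gamma^{h_j}a^\bullet_{h_j}\,k^{2h_j}.
\]
These weights add up to $(b/\mu_i)\,c_{\mu_i,b}$, where $m=0$ stands for a leg on the sun. This gives the first sum. For sunflowers without a sun, the second formula of Lemma~\ref{lem:genus0} distributes the petals between the two legs. The same summation then gives the second sum.
\end{proof}

\section{Derivation of the closed formula}\label{sec:closed}

For a twist $a$, let
\[
U_a=x^a\exp\big(-\tfrac ak\,\varpi_\nu(kx^{-k})\big)=\big(k^2u_\nu(\sigma)\big)^{a/k},\qquad
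\cU_a=\widehat O^{-1}\,\widehat U_a\,\widehat O .
\]

\begin{proposition}\label{prop:true}
For non-integral $\mu$ we have $X(\mu)=\langle\cU_{\mu_1}\cdots\cU_{\mu_n}\rangle^\circ$.
\end{proposition}

\begin{proof}
Equation~\eqref{eq:lagrange} gives $x^a=\sum_bc_{a,b}U_b$, so $\cA_a=\sum_bc_{a,b}\,\cU_b$. Since residues do not depend on the coordinate,
\[
[\cU_a,\cU_b]=\gamma^{-1}[x^{-1}]\ U_b\frac{dU_a}{dx}=\frac a\gamma\,\delta_{a+b,0}.
\]
Moreover $\langle\cU_bA\rangle=0$ for $b<0$ and any $A$. So a connected expectation of the $\cU_b$ with a negative index vanishes, with the single exception $\langle\cU_b\,\cU_{-b}\rangle^\circ=b/\gamma$ for $b>0$.

Substitute this in Theorem~\ref{thm:virtual}. We find that the numbers $\langle\cU_{b_1}\cdots\cU_{b_n}\rangle^\circ$ satisfy the system of Corollary~\ref{cor:sum} in place of $X(b)$. That system is unitriangular.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:main}]
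Up to a scalar, which does not affect connected expectations with $n\ge2$, the operator $\cU_a$ is the image of $O^{-1}U_aO$. Apply \eqref{eq:wick} and conjugate by $O$. The operators become multiplications by the $U_{\mu_i}$, and the splitting of $V$ becomes $OV_-\oplus OV_+$.

The $k$ vectors $Of_c$ with $c\in I_\nu$ form a basis of $V$ over $\RR((\sigma^{-1}))$. By \eqref{eq:O} and the functional equation of $\Gamma$,
\[
OV_-=\bigoplus_{c\in I_\nu}\RR[\sigma]\,Of_c,\qquad OV_+=\bigoplus_{c\in I_\nu}\sigma^{-1}\RR[[\sigma^{-1}]]\,Of_c .
\]
In this basis $\Pi_{il}$ acts on each coordinate by
\[
f\longmapsto[\sigma_l^{-1}]\ \frac{f(\sigma_l)}{\sigma_i-\sigma_l},
\]
expanded in the domain $|\sigma_1|\gg\dots\gg|\sigma_n|$. If $c'\in I_\nu$ is congruent to $c+\alpha_i$ modulo $\ZZ$, then
\[
U_{\mu_i}\,Of_c=k^{2\alpha_i}\,u_\nu(\sigma)^{\alpha_i}\,\frac{\Gamma(\sigma+c)}{\Gamma(\sigma+c')}\ Of_{c'}.
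\]
So the right side of \eqref{eq:wick} is $k^{2N}T_\nu(\mu)$. By Proposition~\ref{prop:true} the left side is $\gamma^g\mu_1\cdots\mu_n\,v^\bullet(\mu)$.
\end{proof}

Cyclic sums of the shape \eqref{eq:T} are familiar from the matrix resolvent method \cite{BDY}.

\begin{example}[genus 1]
For $\mu=(k+m,k-m)$ with $0<m<k$, the theorem gives
\[
v(\mu)=-\frac{k-m}{24}\,(m^2-1),\qquad v^\pm(\mu)=-\frac{k-m}{24}\Big(\frac{m^2}2+1\Big),
\]
the latter for $k$ odd and $m$ even. The last factors count the nonzero $m$-torsion points of an elliptic curve, without and with the sign of the parity.
\end{example}

\begin{example}[cubic differentials in genus 2]
For $k=3$ we obtain the following integrals of $\xi^3$.
\[
\begin{array}{c|c|c|c|c|c}
\mu&\text{orders}&v&v^\pm&\text{even part}&\text{odd part}\\\hline
(7,5)&(4,2)&79/384&49/384&1/6&5/128\\
(11,1)&(8,-2)&709/640&433/1920&2/3&847/1920
\end{array}
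\]
The first row can be checked independently. Its odd part is the locus where both zeros are Weierstrass points. The quotients by the hyperelliptic involution are flat spheres with angles $2\pi(\frac76,\frac56,\frac12,\frac12,\frac12,\frac12)$. McMullen's formula \cite{McM} gives $5/72$ for the integral of $(\xi/3)^3$ over their moduli space, and indeed $3^3\cdot\frac5{72}\big/(2\cdot4!)=\frac5{128}$.
\end{example}

\section{Large genus asymptotics}\label{sec:large}

In this section the implied constants depend only on $k$ and $n$. Put $M_q=(q-1)!/(2\pi)^q$, and extend $\phi_q$ periodically from $(0,1]$. The Fourier series of the Bernoulli polynomials gives, uniformly in $c$,
\begin{equation}\label{eq:fourier}
\phi_q(c)=\frac{(-1)^qM_q}{\pi}\Big(\operatorname{Re}\big(i^{-q-1}e^{2\pi ic}\big)+O(2^{-q})\Big).
\end{equation}
Let $\overline T_\nu(\mu)$ be the sum \eqref{eq:T} with $u_\nu(\sigma)$ replaced by $\sigma$. The proof of Theorem~\ref{thm:main} shows that it equals $\gamma k^{-2N}\langle\cA_{\mu_1}\cdots\cA_{\mu_n}\rangle^\circ$. Put $\varepsilon_{1/2}=1$ and $\varepsilon_0=\cos(\pi/k)$.

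\begin{lemma}\label{lem:asymp}
For non-integral $\mu$,
\[
\overline T_\nu(\mu)=M_N\Big((-1)^{g-1+n}\,\frac{\varepsilon_\nu\prod_i2\sin\pi\alpha_i}{2\pi\sin(\pi/k)}+O(1/N)\Big).
\]
\end{lemma}

\begin{proof}
Fix $c$ and $\pi$. The numerator in the variable $\sigma=\sigma_{\pi(p)}$ is
\[
\sigma^{d_p}\exp\sum_{q\geq1}\big(\phi_q(c_p)-\phi_q(c_{p-1})\big)\sigma^{-q},
\]
where the $d_p$ are nonnegative integers with sum $N$. Expand the exponentials. By homogeneity, a contributing term is given by a partition of $N$ whose parts $q$ are assigned to the variables.

For $\sum m_i=0$, the residue of $\prod\sigma_i^{m_i}\big/\prod(\sigma_{\pi(p)}-\sigma_{\pi(p+1)})$ is, up to a sign depending only on $\pi$, the number of integers in an interval. The endpoints are a maximum and a minimum of partial sums of the $m_i$. So this residue is $O(N)$, and it changes by $O(1)$ when the $m_i$ change by $O(1)$.

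We have $|\phi_q|=O(M_q)$. Since $M_q$ grows factorially, the partitions with all parts at most $N-2$ have total weight $O(M_N/N^2)$. They contribute $O(M_N/N)$. For the partition $(N-1,1)$, moving the part $1$ to another variable changes the residue by $O(1)$, while $\sum_p(\phi_1(c_p)-\phi_1(c_{p-1}))=0$. So these terms also contribute $O(M_N/N)$.

There remain the terms linear in $\phi_N$. Define $Yf_c=\phi_N(c)\sigma^{-N}f_c$. Their total is the sum over $l$ of the right side of \eqref{eq:wick} for the operators
\[
\sigma^{\alpha_1},\ \dots,\ [\sigma^{\alpha_l},Y],\ \dots,\ \sigma^{\alpha_n}.
\]
Compute it in the charged Fock space, where Wick's formula holds for all band matrices. The sum telescopes to $\langle\widehat{\sigma^{\alpha_1}}\cdots\widehat{\sigma^{\alpha_n}}\,\widehat Y\rangle$. Each $\widehat{\sigma^{\alpha_i}}$ kills the vacuum, so we obtain
\[
\tr\Big(\Pi_-\sigma^{\alpha_1}\Pi_+\big[\sigma^{\alpha_2},\dots[\sigma^{\alpha_n},Y]\dots\big]\Big)
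=\sum_{0<c\le\alpha_1}\Delta_{\alpha_2}\cdots\Delta_{\alpha_n}\phi_N(c).
\]
Here $c\in\frac1k(\nu+\ZZ)$ and $\Delta_\alpha\phi(c)=\phi(c)-\phi(c+\alpha)$. With $e^{2\pi ic}$ in place of $\phi_N(c)$, the sum is geometric and equals
\[
-\frac{e^{\pi i(1-2\nu)/k}}{2i\sin(\pi/k)}\ \prod_{l=1}^n2i\sin\pi\alpha_l .
\]
Inserting this in \eqref{eq:fourier} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
Expanding the powers of $u_\nu$ gives
\[
T_\nu(\mu)=\sum_{p\in\ZZ_{\ge0}^n}k^{-|p|}\ \overline T_\nu(\mu-kp)\prod_i\,[y^{p_i}]\,e^{-\alpha_i\varpi_\nu(y)} .
\]
We bound the terms with $P=|p|\geq1$. As in Proposition~\ref{prop:true}, a term with a negative entry vanishes unless $n=2$ and $P=N$, and then $\overline T_\nu(\mu-kp)=O(N)$. In all other nonzero terms $P<N$, and $\overline T_\nu(\mu-kp)=O(M_{N-P})$ by Lemma~\ref{lem:asymp}.

The coefficient of $y^q$ in $\varpi_\nu$ has absolute value at most $4M_q$. So for fixed $P\le N$, the absolute values of the products above add up to at most
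\[
[y^P]\exp\Big(4N\sum_{q=2}^NM_q\,y^q\Big)=O\Big(\frac1N\Big(\frac N{4\pi}\Big)^{P}\Big).
\]
For the last estimate, evaluate at $y=4\pi/N$, where the exponent is $O(1/N)$. For $P<N$ we also have $M_{N-P}/M_N\le(P+1)(2\pi e/N)^P$. The terms with $1\le P<N$ therefore add up to
\[
O\Big(\frac{M_N}N\sum_{P\geq1}(P+1)\Big(\frac e{2k}\Big)^P\Big)=O\Big(\frac{M_N}N\Big).
\]
The terms with $P=N$ are exponentially smaller than $M_N$.

Hence Lemma~\ref{lem:asymp} holds for $T_\nu$ as well. Since $|\sin\pi\alpha_i|\ge\sin(\pi/k)$, both statements now follow from Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{CGHMS}
\bibitem[AJ]{AJ} D.~Abramovich, T.~Jarvis, \emph{Moduli of twisted spin curves}, Proc. Amer. Math. Soc. 131 (2003).
\bibitem[AA]{AA} P.~Apisa, J.~Aygun, \emph{Components of strata of $k$-differentials and their orbit closures}, arXiv:2604.26177.
\bibitem[BHPSS]{BHPSS} Y.~Bae, D.~Holmes, R.~Pandharipande, J.~Schmitt, R.~Schwarz, \emph{Pixton's formula and Abel--Jacobi theory on the Picard stack}, Acta Math. 230 (2023).
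\bibitem[BCGGM]{BCGGM} M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky, M.~M\"oller, \emph{Strata of $k$-differentials}, Algebr. Geom. 6 (2019).
\bibitem[BDY]{BDY} M.~Bertola, B.~Dubrovin, D.~Yang, \emph{Correlation functions of the KdV hierarchy and applications to intersection numbers over $\oM_{g,n}$}, Phys. D 327 (2016).
\bibitem[BPV]{BPV} A.~Bud, G.~Politopoulos, S.~Velstra, \emph{Spin volumes of minimal strata and Chiodo integrals}, arXiv:2608.23334.
\bibitem[CGHMS]{CGHMS} D.~Chen, S.~Grushevsky, D.~Holmes, M.~M\"oller, J.~Schmitt, \emph{A tale of two moduli spaces: logarithmic and multi-scale differentials}, arXiv:2212.04704.
\bibitem[CMSZ]{CMSZ} D.~Chen, M.~M\"oller, A.~Sauvaget, D.~Zagier, \emph{Masur--Veech volumes and intersection theory on moduli spaces of Abelian differentials}, Invent. Math. 222 (2020).
\bibitem[CMZ]{CMZ} M.~Costantini, M.~M\"oller, J.~Zachhuber, \emph{The area is a good enough metric}, arXiv:1910.14151.
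\bibitem[CSS]{CSS} M.~Costantini, A.~Sauvaget, J.~Schmitt, \emph{Integrals of $\psi$-classes on twisted double ramification cycles and spaces of differentials}, arXiv:2112.04238.
\bibitem[DJKM]{DJKM} E.~Date, M.~Jimbo, M.~Kashiwara, T.~Miwa, \emph{Transformation groups for soliton equations IV}, Phys. D 4 (1982).
\bibitem[Har]{Har} J.~Harris, \emph{Theta-characteristics on algebraic curves}, Trans. Amer. Math. Soc. 271 (1982).
\bibitem[HPS]{HPS} D.~Holmes, G.~Politopoulos, A.~Sauvaget, \emph{DR cycles and strata of differentials with spin parity}, arXiv:2509.03650.
\bibitem[JM]{JM} M.~Jimbo, T.~Miwa, \emph{Solitons and infinite dimensional Lie algebras}, Publ. RIMS 19 (1983).
\bibitem[MW]{MW} S.~Marcus, J.~Wise, \emph{Logarithmic compactification of the Abel--Jacobi section}, arXiv:1708.04471.
\bibitem[McM]{McM} C.~McMullen, \emph{The Gauss--Bonnet theorem for cone manifolds and volumes of moduli spaces}, Amer. J. Math. 139 (2017).
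\bibitem[MP1]{MP1} M.~M\"oller, M.~Prado, \emph{Completed volumes and the DR-cycle}, arXiv:2605.27611.
\bibitem[MP2]{MP2} M.~M\"oller, M.~Prado, \emph{KdV for completed Masur--Veech volumes and the ADGZZ large genus conjecture for REL zero}, arXiv:2612.23334.
\bibitem[Ngu]{Ngu} D.-M.~Nguyen, \emph{Volume forms on moduli spaces of $d$-differentials}, arXiv:1902.04830.
\bibitem[OP]{OP} A.~Okounkov, R.~Pandharipande, \emph{Gromov--Witten theory, Hurwitz theory, and completed cycles}, Ann. of Math. 163 (2006).
\bibitem[Sau1]{Sau1} A.~Sauvaget, \emph{Volumes and Siegel--Veech constants of $\cH(2g-2)$ and Hodge integrals}, Geom. Funct. Anal. 28 (2018).
\bibitem[Sau2]{Sau2} A.~Sauvaget, \emph{Volumes of moduli spaces of flat surfaces}, arXiv:2004.03198.
\bibitem[Sch]{Sch} J.~Schmitt, \emph{Dimension theory of the moduli space of twisted $k$-differentials}, Doc. Math. 23 (2018).
\bibitem[Spe]{Spe} P.~Spelier, \emph{Polynomiality of the double ramification cycle}, preprint (2024).
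\end{thebibliography}

\end{document}
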